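\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\pdim}{dim_P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Distance sets of regular sets of dimension $d/2$]{On the distance sets of sets of Hausdorff and packing dimension $d/2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

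\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shmerkin and Wang that a Borel set in $\R^d$ of Hausdorff and packing dimension $d/2$ has pinned distance sets of Hausdorff dimension arbitrarily close to $1$. The proof includes their bound on the exceptional pins and their result for planar sets of smaller dimension. It uses no Furstenberg set estimate, bootstrapping, slicing or entropy, and it assumes neither Bourgain's projection theorem nor any radial projection theorem. Its only inputs are textbook results from geometric measure theory and additive combinatorics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Falconer's problem at the critical dimension}

Write $\Delta^y(x)=|x-y|$. Falconer's problem \cite{Falconer85}, in its pinned dimension version, asks whether a Borel set $X\subset\R^d$ of Hausdorff dimension $d/2$ must satisfy $\sup_{y\in X}\hdim\Delta^y(X)=1$. P.~Shmerkin and H.~Wang \cite[Theorem 1.4]{SW} showed that the answer is yes when the packing dimension of $X$ is also $d/2$. The purpose of this article is to give a simpler proof of their theorem.

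\begin{theorem}[Shmerkin--Wang]\label{thm:main}
Let $d\ge2$, and let $X\subset\R^d$ be a Borel set with $\hdim X=\pdim X=s$. Suppose that $s=d/2$, or that $d=2$ and $0<s\le1$. Then, for every $\eta>0$,
\[
\hdim\{y\in X:\hdim\Delta^y(X)<\min(s,1)-\eta\}<s.
\]
Consequently $\sup_{y\in X}\hdim\Delta^y(X)=\min(s,1)$, and $\hdim\Delta^y(X)=\min(s,1)$ for $\cH^s$-almost all $y\in X$.
\end{theorem}

The paper \cite{SW} also contains explicit partial bounds for general sets, which we do not revisit.

Earlier results for regular planar sets are due to T.~Orponen \cite{Orponen17} and to Shmerkin \cite{Shmerkin19}. Much more is now known above the critical dimension. B.~Liu \cite{Liu26} obtained pinned distance sets of positive length for planar sets with $\hdim X=\pdim X>1$. A preprint of OpenAI \cite{OpenAI} obtains an unpinned distance set of positive length for all compact sets of dimension $>d/2$; see also \cite{BIY,ILLLR}. None of these statements covers Theorem \ref{thm:main}. A proposed proof of the dimension statement for the distances between two compact sets of dimension $\ge d/2$ is reported in \cite{Norms}; we have not examined it.

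\subsection{Methods and radial projections}

\subsubsection{The radial projection estimate}

As in \cite{SW}, the difficulty lies in the radial projections $\pi_x(y)=(y-x)/|y-x|$. Given $0<\e<s$, we call a Borel probability measure $\mu$ on the closed unit ball $\BB$ \emph{$(s,\e)$-regular} if, for some $C_\mu\ge1$,
\begin{equation}\label{eq:regular}
\mu(B_r)\le C_\mu r^{s-\e}\quad(r>0),\qquad |\supp\mu|_r\le C_\mu r^{-s-\e}\quad(0<r\le1).
\end{equation}
Here $B_r$ is any ball of radius $r$, and $|A|_r$ is the number of cubes of the $r$-grid that meet $A$. For $x\ne y$ put
\[
\sigma_\mu(x,y)=\liminf_{r\to0}\frac{\log \pi_x\mu(B(\pi_xy,r))}{\log r}.
\]

\begin{theorem}\label{thm:radial}
Given $d\ge2$, $s\in(0,d-1]$ and $\eta>0$, there is $\e>0$ with the following property. Let $\mu$ be an $(s,\e)$-regular measure in $\R^d$. Then, for $\mu\times\mu$-almost every $(x,y)$, either $\sigma_\mu(x,y)>s-\eta$, or $x$ and $y$ lie in a common $\lceil s\rceil$-plane of positive $\mu$-measure.
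\end{theorem}

Estimates of this kind are known, and our contribution is the proof. In \cite{SW} the planar case is obtained by iterating a small gain, which comes from the Furstenberg set estimate of Orponen and Shmerkin \cite{OS} and hence from Bourgain's projection theorem \cite{Bourgain10}. The higher dimensional case is reached by slicing, with the help of a nonlinear, higher rank form of Bourgain's theorem and, for the application to distances, the theorem of \cite{GIOW}. Orponen, Shmerkin and Wang \cite{OSW} and K.~Ren \cite{Ren} later removed the hypothesis on packing dimension from the radial estimates. Combining their theorems with the entropy method of \cite{SW} is the most direct route to Theorem \ref{thm:main} that we know of in the literature, but it still passes through \cite{OS}.

\subsubsection{Outline of the proof}

Instead of improving an exponent step by step, we look at the worst one. Let $\sigma$ be the essential infimum of $\sigma_\mu$ over the relevant pairs, and suppose that $\sigma\le s-\eta$. Then, up to small errors, there are many pairs whose $r$-tubes have mass at most $r^\sigma$ at \emph{every} scale, with equality at \emph{some} scale $\delta^2$.

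Inside one $\delta$-tube these pairs produce $N^2$ lines, $N=\delta^{-\sigma}$, that cross many parallel sections in sets of only $N$ points. Such a section behaves like a module over a ring of positive dimension. An argument of Edgar and Miller shows that this ring has positive Lebesgue measure, so the section behaves like a real vector space. It is not concentrated near a plane of dimension $\lceil s\rceil-1$, and therefore $\sigma\ge\lceil s\rceil$, a contradiction. This works in all dimensions at once. The passage from radial projections to distances is then a short recursion for the mass of annuli.

\subsubsection{Sources of the ingredients}

The strategy of proving sharp radial estimates and inserting them into the theorems of Kaufman and Falconer is that of \cite{SW}. The product structure of $\delta^2$-tubes in a $\delta$-tube was exploited in \cite{Orponen20,OS}, and the use of a radial estimate to spread mass along tubes appears in \cite{OSW}. Lemmas \ref{lem:plates} and \ref{lem:decay} adapt an argument of Orponen \cite{Orponen19}, extended to plates in \cite[Appendix B]{Shmerkin23} and \cite{Ren}. The first step in the proof of Proposition \ref{prop:ring} follows Bourgain \cite{Bourgain10}. Lemma \ref{lem:EM} is the quantitative form of \cite{EM} due to W.~O'Regan, Shmerkin and Wang \cite{ORSW}, and we apply it through the same renormalization as they do. Proposition \ref{prop:distance} is a pointwise form of the multiscale linearization of \cite{HS,Orponen17,KS}. We prove everything we need from these works.

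\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the classical tools. Section \ref{sec:ring} contains the additive combinatorics. Theorem \ref{thm:radial} is proved in Section \ref{sec:radial}, and Theorem \ref{thm:main} in Section \ref{sec:distance}. Section \ref{sec:remarks} records two by-products.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$. The symbol $|\cdot|$ also stands for cardinality and for Lebesgue measure. Planes are affine. Balls and the $r$-neighborhoods $A^{(r)}$ are closed; the suprema over planes that appear below are thus upper semicontinuous, and hence Borel. We put $P_\theta z=\theta\cdot z$ and $\mu^2=\mu\times\mu$. The sections of a set $\Gamma$ of pairs are $\Gamma_x=\{y:(x,y)\in\Gamma\}$ and $\Gamma^y=\{x:(x,y)\in\Gamma\}$.

\subsection{Regular measures}

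\begin{lemma}\label{lem:frostman}
If $Y$ is a Borel set with $\hdim Y>s-\e>0$ and $\pdim Y<s+\e$, then some probability measure with compact support in $Y$ satisfies \eqref{eq:regular}.
\end{lemma}
\begin{proof}
Frostman's lemma \cite[Theorem 8.8]{Mattila95} gives a measure with the first property. By \cite[\S5.9]{Mattila95}, $Y$ is covered by countably many compact sets of upper box dimension $<s+\e$. Restrict to one of positive measure and normalize.
\end{proof}

\begin{lemma}\label{lem:uniform}
A Borel set of pairs on which $\sigma_\mu>\sigma$ is the union of an increasing sequence of Borel sets $\Gamma$, each of which satisfies, for some $C_0$,
\begin{equation}\label{eq:uniform}
|x-y|\ge C_0^{-1},\qquad \pi_x(\mu|_{\Gamma_x})(B_r)\le C_0r^\sigma\qquad((x,y)\in\Gamma,\ 0<r\le1).
\end{equation}
\end{lemma}
\begin{proof}
For the $n$th set, keep the pairs with $|x-y|\ge1/n$ and $\pi_x\mu(B(\pi_xy,2r))\le nr^\sigma$ for all dyadic $r\le1$. An $r$-ball containing $\pi_xy$ lies in $B(\pi_xy,2r)$.
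\end{proof}

\subsection{Energy and linear projections}

Let $\cE_\gamma(\nu)=\iint|z-z'|^{-\gamma}\,d\nu(z)\,d\nu(z')$. If $\nu$ has bounded mass and $\nu(B_r)\lesssim r^t$, then $\cE_\gamma(\nu)\lesssim1$ for $0<\gamma<t$. For compactly supported $\nu$ in $\R^n$ and $0<\gamma<n$ we have $\cE_\gamma(\nu)=c_{n,\gamma}\int|\widehat\nu(\xi)|^2|\xi|^{\gamma-n}d\xi$; see \cite[Theorem 3.10]{Mattila15}. We use Marstrand's theorem in the following form \cite[Theorem 4.3]{Mattila15}: if $\nu$ is a compactly supported probability measure in $\R^n$, then
\begin{equation}\label{eq:marstrand}
|P_\theta(\supp\nu)|\gtrsim_n\cE_1(\nu)^{-1}\quad\text{for some }\theta\in S^{n-1}.
\end{equation}
The next lemma contains the classical estimates of Falconer and Kaufman; compare \cite[Chapter 5]{Mattila15}.

\begin{lemma}\label{lem:linear}
Let $n\ge2$, $t,\sigma>0$ and $\gamma\in(0,1)$. Assume that
\begin{equation}\label{eq:gamma}
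\gamma<t+\sigma-(n-1),\qquad\text{or}\qquad n=2\text{ and }\gamma<\min(t,\sigma).
\end{equation}
Let $\nu$ and $\rho$ be measures on $B(0,\sqrt n)\subset\R^n$ and on $S^{n-1}$, with $\nu(B_r)\le Cr^t$ and $\rho(B_r)\le Cr^\sigma$ for $r\le1$. Then $\int\cE_\gamma(P_\theta\nu)\,d\rho(\theta)\lesssim_{C,n,t,\sigma,\gamma}1$.
\end{lemma}
\begin{proof}
In the second case $\int|\theta\cdot z|^{-\gamma}d\rho(\theta)\lesssim|z|^{-\gamma}$, so the integral is $\lesssim\cE_\gamma(\nu)\lesssim1$.

In the first case the integral is a multiple of $\int|\widehat\nu|^2d\omega$, where $\omega$ is the image of $|\lambda|^{\gamma-1}d\lambda\,d\rho(\theta)$ under $(\lambda,\theta)\mapsto\lambda\theta$. Note that $\omega(B(\xi,1))\lesssim(1+|\xi|)^{\gamma-1-\sigma}$. If $\varphi$ is a Schwartz function equal to $1$ on $B(0,\sqrt n)$, then $|\widehat\nu|^2=|\widehat\nu*\widehat\varphi|^2\lesssim|\widehat\nu|^2*|\widehat\varphi|$. Hence
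\[
\int|\widehat\nu|^2d\omega\lesssim\int|\widehat\nu(\xi)|^2(1+|\xi|)^{\gamma-1-\sigma}d\xi\lesssim\cE_{t'}(\nu)\lesssim1,
\]
where $\max(0,n-1+\gamma-\sigma)<t'<\min(t,n)$.
\end{proof}

\subsection{Additive combinatorics}

We need two standard results, in which $K\ge2$.

\smallskip
\noindent\emph{Pl\"unnecke--Ruzsa} \cite[Corollary 6.29]{TaoVu}. If $X_1,\dots,X_n,Y\subset\R^m$ are bounded and nonempty, and $|X_i+Y|_\delta\le K|Y|_\delta$ for all $i$, then for any choice of signs
\[
|\pm X_1\pm\dots\pm X_n|_\delta\lesssim_{m,n}K^n|Y|_\delta.
\]
(Round to $\delta\Z^m$, and apply the inequality for finite sets to $\bigcup_iX_i$ and $Y$.)

\smallskip
\noindent\emph{Balog--Szemer\'edi--Gowers} \cite[Theorem 2.29]{TaoVu}. Let $A,B$ be subsets of an abelian group with $|A|,|B|\le KN$. Suppose that $a+b$ takes at most $KN$ values on some set of at least $N^2/K$ pairs $(a,b)\in A\times B$. Then there are $A'\subset A$, $B'\subset B$ with $|A'|,|B'|\ge K^{-C}N$ and $|A'+B'|\le K^CN$, where $C$ is absolute.

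\section{Families of lines with small sections}\label{sec:ring}

\subsection{The Edgar--Miller argument}

\begin{lemma}\label{lem:EM}
Let $\beta\in(0,1]$. Let $E_0\subset[0,1]$ be a compact set that contains $0$ and $1$ and carries a probability measure $\rho$ with $\rho(I)\le|I|^\beta$ for all intervals $I$. Define
\[
E_{j+1}=(E_j+E_j)\cup(E_j-E_j)\cup(E_j\cdot E_j).
\]
Then $|E_j|\gtrsim_\beta1$ for some $j=O_\beta(1)$.
\end{lemma}
\begin{proof}
Let $p=\lfloor1/\beta\rfloor+1$. The $p$-fold product of $\rho$ has $1$-energy $O_\beta(1)$. By \eqref{eq:marstrand} there are $t_i\in[-1,1]$ and $c=c(\beta)>0$ such that, with $j=0$,
\begin{equation}\label{eq:EM}
|t_1E_j+\dots+t_pE_j|\ge c.
\end{equation}
It suffices to show that, whenever \eqref{eq:EM} holds with $p\ge2$, one summand can be removed at the price of a bounded increase in $j$.

Take integers $R$ with $E_j\subset[-R,R]$ and $L>6pR/c$. Translate the set in \eqref{eq:EM} by $t\cdot z$ for each $z\in\{0,3R,\dots,3R(L-1)\}^p$. These $L^p\ge L^2$ translates lie in $[-3pRL,3pRL]$, so two of them intersect. Thus $t\cdot b=0$ for some $b=e-e'+z-z'$ with $e,e'\in E_j^p$ and $z\ne z'$. After reordering, $|b_p|\ge1$. For all $e_1,\dots,e_p\in E_j$,
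\[
b_p\sum_{i\le p}t_ie_i=\sum_{i<p}t_i(b_pe_i-b_ie_p),
\]
and the numbers $b_pe_i-b_ie_p$ lie in $E_{j'}$ for some $j'=j'(j,\beta)$.
\end{proof}

\subsection{Small sections are flat}

The following is a vector-valued relative of Bourgain's projection theorem.

\begin{prop}\label{prop:ring}
Given $1\le k\le m$ and $\kappa\in(0,1]$, there is $C$ such that the following holds for all $K\ge2$, $N\ge1$ and $\delta,h\in(0,1]$. Suppose that:
\begin{enumerate}[\rm(i)]
\item $U\subset\delta\Z\cap[-3,3]$ is nonempty, and $|U\cap I|\le K|I|^\kappa|U|$ for all intervals $I$ of length at least $\delta$;
\item for each $u\in U$, the set $A_u\subset\delta\Z^m\cap B(0,K)$ has at most $KN$ points;
\item $\cL$ is a finite family of at least $N^2/K$ affine maps $\R\to\R^m$, which is $\delta$-separated in the supremum norm on $[-3,3]$;
\item for each $f\in\cL$, the set $U_f=\{u\in U:f(u)\in A_u^{(K\delta)}\}$ has at least $|U|/K$ points.
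\end{enumerate}
Then either $N\ge K^{-C}(h/\delta)^k$, or $|A_u\cap V^{(h)}|\ge K^{-C}N$ for some $u\in U$ and some $(k-1)$-plane $V$.
\end{prop}

\begin{proof}
In this proof $a\la b$ means $a\le K^{C}b$ with $C=C(m,\kappa)$. The Pl\"unnecke--Ruzsa inequality will be used, for a bounded number of summands, in the form
\begin{equation}\label{eq:PR}
|Y|_\delta\ga N\text{ and }|X_i+Y|_\delta\la N\text{ for all }i\quad\Longrightarrow\quad|\pm X_1\pm\dots\pm X_n|_\delta\la N.
\end{equation}

\noindent\textbf{Step 1: a set with many small dilated sums.}
Let $g=(24K^2)^{-1/\kappa}$. If $g<\delta$, then $\delta^{-k}\la1$ and the first alternative holds. Otherwise, by (i) and (iv), at most $1/12$ of $U_f$ lies within $g$ of a given point, so at least half of the triples in $U_f^3$ are $g$-separated. Sum over $f$ and pigeonhole. We obtain $u_1,u_2\in U$ and $U'\subset U$ with $|U'|\ga|U|$ such that, for each $u\in U'$, the points $u_1,u_2,u$ are $g$-separated and all lie in $U_f$ for $\ga N^2$ maps $f$.

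Put $A=A_{u_1}$, $B=A_{u_2}$ and $\lambda_u=(u-u_1)/(u_2-u)$. For $u,u'\in U'$ we have $1\la|\lambda_u|\la1$ and $|\lambda_u-\lambda_{u'}|\ga|u-u'|$. Every affine $f$ satisfies
\[
f(u_1)+\lambda_uf(u_2)=(1+\lambda_u)f(u).
\]
By (iii), a pair $(a,b)\in A\times B$ is $2K\delta$-close to $(f(u_1),f(u_2))$ for $\la1$ maps $f$. Hence, for each $u\in U'$, there are $\ga N^2$ pairs $(a,b)$ with $a+\lambda_ub$ at distance $\la\delta$ from $(1+\lambda_u)A_u$. Rounding $\lambda_uB$ to $\delta\Z^m$ is a $\la1$-to-one map. So Balog--Szemer\'edi--Gowers gives $A^u\subset A$ and $B^u\subset B$ with
\[
|A^u|,|B^u|\ga N,\qquad|A^u+\lambda_uB^u|_\delta\la N.
\]
Apply Cauchy--Schwarz to the sets $A^u\times B^u\subset A\times B$. It yields $u_0\in U'$ and $U''\subset U'$ with $|U''|\ga|U|$ such that $|A^u\cap A^{u_0}|\ga N$ and $|B^u\cap B^{u_0}|\ga N$ for $u\in U''$.

Let $H=B^{u_0}$ and $u\in U''$. By \eqref{eq:PR} with $Y=A^{u_0}$, we have $|H+H|_\delta\la N$. With $Y=A^u\cap A^{u_0}$, we get $|\lambda_{u_0}H+\lambda_uB^u|_\delta\la N$. These two bounds allow us to take $Y=\lambda_u(B^u\cap H)$, which gives
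\begin{equation}\label{eq:dilates}
|\lambda_{u_0}H+\lambda_uH|_\delta\la N\qquad(u\in U'').
\end{equation}

\noindent\textbf{Step 2: closure under field operations.}
Call $\lambda\in\R$ \emph{admissible} if $|\lambda|\la1$ and $|H+\lambda H|_\delta\la N$. The numbers $0$ and $1$ are admissible. If $\lambda,\lambda'$ are admissible, then so are the following numbers, with an implicit exponent that depends only on $m$, $\kappa$ and the exponents for $\lambda,\lambda'$.
\begin{itemize}
\item $\lambda\pm\lambda'$, by \eqref{eq:PR} with $Y=H$.
\item $\lambda\lambda'$. If $|\lambda|\ge1/2$, use \eqref{eq:PR} with $Y=\lambda H$, $X_1=H$ and $X_2=\lambda\lambda'H$. Otherwise write $\lambda\lambda'=(1+\lambda)\lambda'-\lambda'$.
\item $1/\lambda$, provided $|\lambda|\ga1$, since $H+\lambda^{-1}H=\lambda^{-1}(\lambda H+H)$.
\end{itemize}
We will apply these operations only $O_\kappa(1)$ times.

\smallskip
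\noindent\textbf{Step 3: admissible numbers have positive measure.}
Let $\rho$ be the law of $\lambda_u/\lambda_{u_0}+v$, where $u\in U''$ and $v\in[-\delta,\delta]$ are uniform and independent. All points of $\supp\rho$ are admissible, by \eqref{eq:dilates} and because $H\subset B(0,K)$. By (i), $\rho(I)\la|I|^\kappa$ if $|I|\ge\delta$, and $\rho$ has density $\la\delta^{\kappa-1}$. So $\rho(I)\la|I|^\kappa$ for all intervals.

Let $J=[p,q]$ maximize $\rho(J)/|J|^{\kappa/2}$. Then $p,q\in\supp\rho$. The maximum is $\ga1$, as one sees from the convex hull of $\supp\rho$, and it is $\la|J|^{\kappa/2}$. Hence $|J|\ga1$. Push $\rho|_J/\rho(J)$ forward under $\lambda\mapsto(\lambda-p)/(q-p)$. By maximality, the resulting measure gives mass at most $|I|^{\kappa/2}$ to each interval $I$. Its support contains $0$ and $1$ and, by Step 2, consists of admissible numbers. Lemma \ref{lem:EM} and Step 2 now give a compact set $\Lambda$ of admissible numbers with $1\lesssim_\kappa|\Lambda|\lesssim_\kappa1$.

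\smallskip
\noindent\textbf{Step 4: conclusion.}
Let $D=(H-H)^{(\sqrt m\delta)}$ and $\Lambda(v)=\{\lambda\in\Lambda:\lambda v\in D\}$. Fix $\lambda\in\Lambda$. By Cauchy--Schwarz, there are $\ga N^3$ quadruples $(a,b,a',b')\in H^4$ with $a+\lambda b$ and $a'+\lambda b'$ in the same $\delta$-cube. Each pair $(b,b')$ occurs in $\la N$ of them. Therefore $\lambda(b-b')\in D$ for $\ga N^2$ pairs $(b,b')$. Integrating in $\lambda$ and pigeonholing, we find $b_0\in H$ and $H'\subset H$ with $|H'|\ga N$ and $|\Lambda(b-b_0)|\ga1$ for all $b\in H'$.

If $H'\subset V^{(h)}$ for some $(k-1)$-plane $V$, the second alternative holds with $u=u_2$. Otherwise we can choose $b_1,\dots,b_k\in H'$ so that each $b_i$ is at distance at least $h$ from the affine span of $b_0,\dots,b_{i-1}$. The set
\[
\Big\{\sum_{i=1}^kt_i(b_i-b_0):t_i\in\Lambda(b_i-b_0)\Big\}
\]
lies in a $k$-plane and has $k$-dimensional measure $\ga h^k$. It is contained in the $k$-fold sum $D+\dots+D$, so \eqref{eq:PR} gives $(h/\delta)^k\la|D+\dots+D|_\delta\la N$.
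\end{proof}

\section{Radial projections}\label{sec:radial}

Throughout this section $s\in(0,d-1]$, and
\[
k=\lceil s\rceil,\qquad\alpha=(s-k+1)/2>0,\qquad\tau=\alpha/16.
\]
An \emph{$r$-plate} is a set $\BB\cap W^{(r)}$, where $W$ is a $k$-plane.

\subsection{Heavy plates}

\begin{lemma}\label{lem:plates}
Let $\nu$ be a measure on $\BB$ of mass at most $1$, with $\nu(B_t)\le Ct^{s-\alpha}$ for $t\le1$. Let $r$ be small in terms of $C,d,s$, and let $r^\tau\le b\le1$. Then there is a family $\cP$ of at most $2/b$ many $r^{1/2}$-plates such that:
\begin{enumerate}[\rm(i)]
\item every $r$-plate of mass at least $b$ is contained in a member of $\cP$;
\item for all $x$ outside a set of mass at most $4r^\tau$, the members of $\cP$ containing $x$ lie in a common $r^{1/4}$-plate.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t\le r^{1/2}$, and let $P,P'$ be the $t$-plates around two planes $W,W'$. We claim that
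\begin{equation}\label{eq:overlap}
\nu(P\cap P')>r^{3\tau}\quad\Longrightarrow\quad P\subset (W')^{(L)},\quad\text{where }L=tr^{-1/4}.
\end{equation}
Suppose the inclusion fails. Then there are $p\in P$ and a $1$-Lipschitz affine function $\varphi$ that vanishes on $W'$ and has $\varphi(p)>L$. Let $q\in P\cap P'$, and let $p^*,q^*$ be the orthogonal projections of $p,q$ to $W$. Then $\varphi(p^*)\ge L-t$, $|\varphi(q^*)|\le2t$ and $|p^*-q^*|\le2$. So the gradient of $\varphi|_W$ has length at least $L/4$. It follows that $q$ is within $8t/L+t\le9r^{1/4}$ of the $(k-1)$-plane $W\cap\{\varphi=0\}$. Covering by balls of radius $r^{1/4}$, we get $\nu(P\cap P')\lesssim r^{\alpha/4}=r^{4\tau}$. This proves \eqref{eq:overlap}.

Take a maximal family of $r$-plates of mass at least $b$ whose pairwise intersections have mass at most $r^{3\tau}$. It has fewer than $n=\lceil2/b\rceil$ members, since $n$ of them would have a union of mass at least $nb-n^2r^{3\tau}\ge2-9r^\tau>1$. Let $\cP$ consist of the concentric $r^{1/2}$-plates. Then (i) follows from maximality and \eqref{eq:overlap} with $t=r$. For (ii), discard every intersection of two members of $\cP$ that has mass at most $r^{3\tau}$, and use \eqref{eq:overlap} with $t=r^{1/2}$.
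\end{proof}

Now let $\mu$ be $(s,\e)$-regular with $\e\le\alpha$. All $(k-1)$-planes are $\mu$-null, so only countably many $k$-planes have positive measure. Let $\Omega$ be the set of pairs of distinct points of $\supp\mu$ that do not lie together in one of these planes. It is a symmetric Borel set. Put
\[
w_r(x,y)=\sup\{\mu(P):P\text{ is an $r$-plate containing $x$ and $y$}\}.
\]
The $k$-planes meeting $B(0,2)$ form a compact family, so $w_r\to0$ pointwise on $\Omega$ as $r\to0$. This improves to a power decay whose exponent does not depend on $\e$.

\begin{lemma}\label{lem:decay}
For $\mu^2$-almost every $(x,y)\in\Omega$, we have $w_r(x,y)\le r^{\tau/4}$ for all small $r$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:plates} to $\mu$ with $b=r^\tau$. If $x$ is not exceptional in (ii), then all $y$ with $w_r(x,y)>r^\tau$ lie in one $r^{1/4}$-plate through $x$. If one such $y$ has $w_{r^{1/4}}(x,y)\le a$, then this plate has mass at most $a$. Hence, for small $r$ and all $a>0$,
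\begin{equation}\label{eq:transition}
\mu^2\{w_r>r^\tau,\ w_{r^{1/4}}\le a\}\le a+4r^\tau.
\end{equation}
Let $r_n=2^{-4^n}$ and $F_n=\Omega\cap\{w_{r_n}>r_n^\tau\}$. Taking $r=r_{n+1}$ and $a=r_n^\tau$ gives $\sum_n\mu^2(F_{n+1}\setminus F_n)<\infty$. So almost every pair lies either in finitely many $F_n$, or in all but finitely many. Taking instead $a$ fixed and small, and using that $w_r\to0$ on $\Omega$, gives $\mu^2(F_n)\to0$. The second possibility therefore has measure zero. Finally, if $(x,y)\in\Omega\setminus F_n$ and $r_{n+1}\le r\le r_n$, then $w_r(x,y)\le r_n^\tau\le r^{\tau/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:radial}}

\subsubsection{The worst exponent}

We may assume that $\eta<\min(s,1)$, $\e<\min(\alpha,\eta)$ and $\mu^2(\Omega)>0$. Let $\sigma\ge0$ be the essential infimum of $\sigma_\mu$ on $\Omega$. We suppose that $\sigma\le s-\eta$, and reach a contradiction if $\e$ is small in terms of $d,s,\eta$.

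By Lemmas \ref{lem:uniform} and \ref{lem:decay}, there are a symmetric Borel set $\Gamma\subset\Omega$ and a constant $C_0$ such that, for $(x,y)\in\Gamma$ and $0<r\le1$,
\begin{equation}\label{eq:Gamma}
|x-y|\ge C_0^{-1},\qquad\pi_x(\mu|_{\Gamma_x})(B_r)\le C_0r^{\sigma-\e},\qquad w_r(x,y)\le C_0r^{\tau/4}.
\end{equation}
We can make $\mu^2(\Omega\setminus\Gamma)$ as small as we wish, and so arrange that $\sigma_\mu<\sigma+\e$ on a subset of $\Gamma$ of positive measure. Each pair in this subset belongs to
\[
G=\{(x,y)\in\Gamma:\pi_x\mu(B(\pi_xy,\delta^2))\ge\delta^{2\sigma+2\e}\}
\]
for infinitely many dyadic $\delta$. By Borel--Cantelli, there are arbitrarily small dyadic $\delta$ with $\mu^2(G)\ge\delta^\e$. We work at such a scale.

From now on, the constants in $O(\cdot)$ and $\lesssim$ may depend on $d,s,\eta,\e,\mu,C_0$, but not on $\delta$. We write $a\la b$ if $a\le\delta^{-C\e}b$ for small $\delta$, where $C$ depends \emph{only on $d,s,\eta$}.

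\subsubsection{Good pairs}

\begin{lemma}\label{lem:good}
All pairs $(x,y)\in\Gamma$ outside a set of measure $\delta^{2\e}$ are \emph{good}, in the following sense. If $\ell$ is the line through $x$ and $y$, and $h,r\in[\delta,1/\delta]$, then
\begin{align}
\mu(B(x,\delta))&\ga\delta^s,\label{eq:G1}\\
\mu(B(x,r)\cap\ell^{(hr)})&\la h^\sigma r^s,\label{eq:G2}\\
\mu(B(x,r)\cap W^{(hr)})&\la h^{\tau/8}r^s\quad\text{for every $k$-plane }W\supset\ell.\label{eq:G3}
\end{align}
\end{lemma}
\begin{proof}
The grid cubes of side $\delta/d$ and mass less than $\delta^{s+4\e}$ have total mass $O(\delta^{3\e})$. This takes care of \eqref{eq:G1}.

For the other two bounds it suffices to consider the $O(\log^2(1/\delta))$ dyadic pairs $(h,r)$. So we fix $x,h,r$, and show that the bounds hold for all $y\in\Gamma_x$ outside a set of measure $O(\delta^{3\e})$. Let $\nu$ be the image of $\mu|_{B(x,r)}$ under $z\mapsto(z-x)/r$, divided by $C_\mu r^{s-\e}\la r^s$. Then $\nu$ is supported on $\BB$ and $\nu(B_t)\le t^{s-\e}$ for all $t$.

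For $\zeta\in\BB\setminus\{0\}$, the directions $\theta$ with $\dist(\zeta,\R\theta)\le h$ lie in two balls of radius $O(h/|\zeta|)$. By \eqref{eq:Gamma}, and since $\sigma<s-\e$,
\[
\int_{\Gamma_x}\nu\big((\R\,\pi_xy)^{(h)}\big)\,d\mu(y)\la h^\sigma\int|\zeta|^{-\sigma}d\nu(\zeta)\lesssim h^\sigma.
\]
Markov's inequality gives \eqref{eq:G2}.

For \eqref{eq:G3} let $b=\delta^{-3\e}h^{\tau/8}$. If $b>1$ there is nothing to prove. Otherwise $h\le\delta^\e$ is small, and Lemma \ref{lem:plates}, applied to $\nu$ at scale $h$, gives at most $2/b$ plates $\BB\cap W_i^{(\sqrt h)}$. Suppose that $y\in\Gamma_x$ and that $\nu((W-x)^{(h)})\ge b$ for some $W\supset\ell$. Then one of these plates contains $0$ and $\pi_xy$. Hence $x$ and $y$ lie in the $3\sqrt h$-plate around $x+W_i$, which must have $\mu$-mass $O(h^{\tau/8})$ by \eqref{eq:Gamma}. Such $y$ therefore have total measure $O(h^{\tau/8}/b)=O(\delta^{3\e})$.
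\end{proof}

Let $G'$ be the set of $(x,y)\in G$ such that both $(x,y)$ and $(y,x)$ are good. For $(x,y)\in G'$, let $Z(x,y)$ be the set of $z\in G'_x$ such that $\pi_xz$ and $\pi_xy$ lie in the same cube of the $\delta^2$-grid. By the definition of $G$, the set $\pi_x(G_x)$ meets $O(\delta^{-2\sigma-2\e})$ such cubes. So the pairs with $\mu(Z(x,y))<\delta^{2\sigma+4\e}$ have measure $O(\delta^{2\e})$, and we discard them. Since $|\supp\mu|_\delta\la\delta^{-s}$, we can then find $\delta$-cubes $Q_1,Q_2$ and a set $G''\subset G'\cap(Q_1\times Q_2)$ with
\begin{equation}\label{eq:popular}
\mu^2(G'')\ga\delta^{2s},\qquad\mu(Z(x,y))\ga\delta^{2\sigma}\quad\text{for all }(x,y)\in G''.
\end{equation}

\subsubsection{The structure inside one tube}

Let $m=d-1$. Fix a pair $(x_0,y_0)\in G''$, and choose orthonormal coordinates $(u,v)\in\R\times\R^m$ with origin at $x_0$ and with $y_0$ on the $u$-axis. Call a line \emph{flat} if it is a graph $v=\delta f(u)$, where $f$ is affine with coefficients $O(1)$. For $(x,y)\in G''$, the line through $x$ and $y$ is flat because $|x-y|\ge C_0^{-1}$. Denote the corresponding map by $f_{xy}$. The line through $x$ and any $z\in Z(x,y)$ makes an angle $O(\delta^2)$ with this line, and is flat as well.

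Let $Z$ be the union of the sets $Z(x,y)\cup\{x,y\}$ over $(x,y)\in G''$. By the definition of $G'$, each $z\in Z$ lies on a flat line $\ell_z$ such that \eqref{eq:G1}--\eqref{eq:G3} hold with $(z,\ell_z)$ in place of $(x,\ell)$.

Partition $\R^d$ into the $\delta\times\delta^2\times\dots\times\delta^2$ \emph{cells}
\[
R(u,a)=[u,u+\delta)\times\delta\big(a+[0,\delta)^m\big),\qquad u\in\delta\Z,\ a\in\delta\Z^m.
\]
If $R(u,a)$ contains a point $z\in Z$, then $|a|=O(1)$ and $R(u,a)\subset B(z,O(\delta))\cap\ell_z^{(O(\delta^2))}$. By \eqref{eq:G2},
\begin{equation}\label{eq:cell}
\mu(R(u,a))\la\delta^{s+\sigma}\quad\text{whenever $R(u,a)$ meets $Z$.}
\end{equation}
Put $N=\delta^{-\sigma}$ and $M=\delta^{\sigma-s}$. We now build the objects in Proposition \ref{prop:ring}.

\smallskip
\noindent\emph{The set $U$.} Let $U\subset[-3,3]$ be the set of $u$ such that some cell $R(u,a)$ meets $Z$, and pick a point $z_u\in Z$ in such a cell. Let $I$ be an interval with $\delta\le|I|\le1$, and let $u_*\in U\cap I$. The balls $B(z_u,\delta)$, $u\in U\cap I$, have bounded overlap and lie in $B(z_{u_*},O(|I|))\cap\ell_{z_{u_*}}^{(O(\delta))}$. By \eqref{eq:G1} and \eqref{eq:G2},
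\begin{equation}\label{eq:U}
|U\cap I|\la\delta^{-s}\cdot\delta^\sigma|I|^{s-\sigma}\le M|I|^\eta.
\end{equation}
In particular, $|U|\la M$.

\smallskip
\noindent\emph{The sections $A_u$.} Let $(x,y)\in G''$. The set $Z(x,y)$ meets only cells $R(u,a)$ with $u\in U$ and $|a-f_{xy}(u)|\lesssim\delta$. There are $O(1)$ of these for each $u$, and so $\la M$ in all. By \eqref{eq:popular}, $\mu(Z(x,y))\ga M\delta^{s+\sigma}$. Hence, for a suitable $C_1=C_1(d,s,\eta)$, at least half of this mass lies in cells of mass at least $\delta^{s+\sigma+C_1\e}$. Define
\[
A_u=\{a:R(u,a)\text{ meets $Z$ and has mass at least }\delta^{s+\sigma+C_1\e}\}.
\]
It follows from \eqref{eq:cell} that, for every $(x,y)\in G''$,
\begin{equation}\label{eq:incidence}
f_{xy}(u)\in A_u^{(O(\delta))}\quad\text{for }\ga M\text{ values of }u\in U.
\end{equation}
In particular, $|U|\ga M$. The cells $R(u,a)$ with $a\in A_u$ lie in a ball of radius $O(\delta)$, which has mass $\la\delta^s$. Thus $|A_u|\la N$.

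Next, let $V\subset\R^m$ be a $(k-1)$-plane and $h\in[\delta,1]$. If $a_0\in A_u\cap V^{(h)}$, pick $z\in Z\cap R(u,a_0)$ and consider the $k$-plane $W=\ell_z+(\{0\}\times(V-V))$. All cells $R(u,a)$ with $a\in A_u\cap V^{(h)}$ lie in $B(z,O(\delta))\cap W^{(O(h\delta))}$. By \eqref{eq:G3},
\begin{equation}\label{eq:nonflat}
|A_u\cap V^{(h)}|\la h^{\tau/8}N.
\end{equation}

\smallskip
\noindent\emph{The family $\cL$.} Let $\cL$ be a maximal $\delta$-separated subfamily of $\{f_{xy}:(x,y)\in G''\}$. As $G''\subset Q_1\times Q_2$, the pairs with $f_{xy}$ within $\delta$ of a given map lie in $O(1)$ products of two cells meeting $Z$. These pairs have measure $\la\delta^{2s+2\sigma}$ by \eqref{eq:cell}. So \eqref{eq:popular} gives $|\cL|\ga N^2$.

\subsubsection{Conclusion of the proof}

We have verified the hypotheses of Proposition \ref{prop:ring} with $\kappa=\eta$ and $K=\delta^{-C_2\e}$, where $C_2=C_2(d,s,\eta)$. Apply it with $h=\delta^{\eta/(2k)}$. The first alternative says that $\delta^{-\sigma}\ga\delta^{-k+\eta/2}$. Since $\sigma\le k-\eta$, it implies $\delta^{\eta/2}\ga1$. The second alternative, together with \eqref{eq:nonflat}, implies $\delta^{\eta\tau/(16k)}\ga1$. Both are false if $\e$ is small enough in terms of $d,s,\eta$. \qed

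\section{Distance set estimates}\label{sec:distance}

\subsection{From directions to distances}

\begin{prop}\label{prop:distance}
Let $\mu$ be an $(s,\e)$-regular measure in $\R^n$, $n\ge2$, and let $\Gamma$ be a Borel set of pairs on which $\sigma_\mu>\sigma>0$. Let $\gamma\in(0,1)$ satisfy \eqref{eq:gamma} with $t=s-\e$. Then, for $\mu$-almost every $y$,
\[
\hdim\Delta^y(Z)\ge\gamma-8\e\quad\text{for all Borel sets }Z\subset\Gamma^y\text{ with }\mu(Z)>0.
\]
\end{prop}
\begin{proof}
We may assume that $\gamma'=\gamma-8\e>0$ and, by Lemma \ref{lem:uniform}, that \eqref{eq:uniform} holds. Let $r=2^{-j}$ be small, let $Q=Q_j(x)$ be the dyadic cube of side $r$ containing $x$, and put
\begin{align*}
m_j(x,y)&=\mu\{z\in Q:|\Delta^y(z)-\Delta^y(x)|\le(4+2\sqrt n)r^2\},\\
e_j(x,y)&=\int_Qm_j(z,y)\,d\mu(z).
\end{align*}
If $(x,y)\in\Gamma$ and $z,z'\in Q$, then $\Delta^y(z')-\Delta^y(z)=\pi_xy\cdot(z-z')+O(r^2)$ by Taylor's theorem. Let $\nu$ be the image of $r^{\e-s}\mu|_Q$ under $z\mapsto(z-x)/r$. Then
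\[
e_j(x,y)\lesssim r^{2s-2\e+\gamma}\,\cE_\gamma(P_{\pi_xy}\nu).
\]
Lemma \ref{lem:linear}, with $\rho=\pi_x(\mu|_{\Gamma_x})$, gives $\int_{\Gamma_x}e_j(x,y)\,d\mu(y)\lesssim r^{2s-2\e+\gamma}$. Each of the inequalities
\[
e_j(x,y)\le r^{2s+\gamma-3\e},\qquad m_j(x,y)\le r^{-\e}\frac{e_j(x,y)}{\mu(Q)},\qquad\mu(Q)\ge r^{s+2\e}
\]
thus fails on a subset of $\Gamma$ of measure $O(r^\e)$. For the first we use Markov's inequality in $y$, for the second Markov's inequality in $x$, and for the third \eqref{eq:regular}. By Borel--Cantelli, almost every $(x,y)\in\Gamma$ satisfies
\begin{equation}\label{eq:step}
m_j(x,y)\le2^{-j\gamma'}\mu(Q_j(x))\quad\text{for all }j\ge j_0(x,y).
\end{equation}

Fix $y$ such that \eqref{eq:step} holds for almost all $x\in\Gamma^y$, and let $Z$ be as in the statement. After shrinking $Z$, one value $j_0\ge1$ works for all $x\in Z$. Given $a\in\R$, let $S_i$ be the union of the dyadic cubes of side $2^{-i}$ that meet
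\[
Z_i=\{x\in Z:|\Delta^y(x)-a|\le2^{-i}\}.
\]
Let $i\ge2j_0$ and $j=\lceil i/2\rceil$. A dyadic cube $Q$ of side $2^{-j}$ that meets $S_i$ contains a point $x\in Z_i$, and so $Q\subset S_j$. All $z\in S_i\cap Q$ satisfy $|\Delta^y(z)-\Delta^y(x)|\le(2+\sqrt n)2^{-i}$, whence $\mu(S_i\cap Q)\le m_j(x,y)$. Summing \eqref{eq:step} over these cubes,
\[
2^{i\gamma'}\mu(S_i)\le2^{(i-j)\gamma'}\mu(S_j)\le2^{j\gamma'}\mu(S_j).
\]
By induction, $\mu(Z_i)\le\mu(S_i)\le2^{(2j_0-i)\gamma'}$ for all $i$ and $a$. The mass distribution principle, applied to $\Delta^y(\mu|_Z)$, finishes the proof.
\end{proof}

\subsection{Distances for regular measures}

\begin{theorem}\label{thm:measures}
Let $d,s$ be as in Theorem \ref{thm:main}, and let $\eta>0$. There is $\e>0$ such that, if $\mu$ is an $(s,\e)$-regular measure in $\R^d$, then for $\mu$-almost every $y$,
\[
\hdim\Delta^y(Z)\ge\min(s,1)-\eta\quad\text{for all Borel sets $Z$ with }\mu(Z)>0.
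\]
\end{theorem}
\begin{proof}
It suffices to prove this for small $\eta$, and with $11\eta$ in place of $\eta$. Take $\e<\min(\alpha,\eta)$ as in Theorem \ref{thm:radial}, and let $\gamma=\min(s,1)-3\eta$ and $k=\lceil s\rceil$. Almost every pair lies in $\Omega$ or in one of the countably many sets $W\times W$, where $W$ is a $k$-plane of positive measure. So it is enough to prove the conclusion of Proposition \ref{prop:distance} when $\Gamma$ is one of these sets.

On $\Omega$ we have $\sigma_\mu>s-\eta$ almost everywhere. If $d=2$, the second condition in \eqref{eq:gamma} holds. If $d\ge3$, the first one holds, because $(s-\e)+(s-\eta)-(d-1)>1-2\eta$. In both cases Proposition \ref{prop:distance} applies.

Now let $\Gamma=W\times W$. If $d=2$, then $W$ is a line. For $y\in W$ the map $\Delta^y$ is an isometry on each side of $y$, so $\hdim\Delta^y(Z)=\hdim Z\ge s-\e$ for all $Z\subset W$ of positive measure. If $d\ge3$, regard $\mu'=\mu|_W/\mu(W)$ as an $(s,\e)$-regular measure in $\R^k$. The part of a cone of aperture $r$ within distance $2$ of its vertex is covered by $O(1/r)$ balls of radius $r$. Hence $\sigma_{\mu'}>s-1-\eta$. Since
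\[
(s-\e)+(s-1-\eta)-(k-1)=\lfloor d/2\rfloor-\e-\eta>\gamma,
\]
Proposition \ref{prop:distance} applies to $\mu'$ with $n=k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\eta>0$, and let $\e$ be given by Theorem \ref{thm:measures}. By Lemma \ref{lem:frostman}, there is a measure $\mu_1$ satisfying \eqref{eq:regular} with compact support $Z\subset X$. The exceptional set in the theorem is contained in
\[
E=\{y\in X:\hdim\Delta^y(Z)<\min(s,1)-\eta\}.
\]
This set is Borel: as $Z$ is compact, the Hausdorff content $\cH^a_\infty(\Delta^y(Z))$ is an upper semicontinuous function of $y$ for each $a>0$.

Suppose that $\hdim E>s-\e$. Then Lemma \ref{lem:frostman} gives a measure $\mu_2$ satisfying \eqref{eq:regular} with compact support in $E$. After a dilation, $\mu=(\mu_1+\mu_2)/2$ is $(s,\e)$-regular. Since $\mu(Z)>0$ and $\mu(E)>0$, this contradicts Theorem \ref{thm:measures}. Hence $\hdim E\le s-\e$.

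The remaining assertions follow by letting $\eta\to0$ along a sequence, because the Lipschitz image $\Delta^y(X)\subset\R$ always has dimension at most $\min(s,1)$. \qed

\section{Extensions and remarks}\label{sec:remarks}

\subsection{Pins outside the set}

In the last proof, the inclusion $E\subset X$ served only to bound $\pdim E$. Theorem \ref{thm:main} therefore bounds the exceptional pins in any Borel set of packing dimension at most $s$, whether or not it meets $X$.

\subsection{Radial projections of sets}

We also recover \cite[Theorem 1.6]{SW}, in the full range of dimensions known from \cite{Ren}.

\begin{corollary}
Let $1\le k\le d-1$. Let $X\subset\R^d$ be a Borel set, not contained in a $k$-plane, with $\hdim X=\pdim X=s\in(k-1,k]$. Then $\sup_{x\in X}\hdim\pi_x(X\setminus\{x\})=s$.
\end{corollary}
\begin{proof}
The upper bound holds because $\pi_x$ is locally Lipschitz. For the lower bound, take a measure $\mu$ on $X$ from Lemma \ref{lem:frostman}, with $\e$ small. If $\mu(W)>0$ for some $k$-plane $W$, choose $x\in X\setminus W$ and note that $\pi_x$ is locally bi-Lipschitz on $W$. Otherwise apply Theorem \ref{thm:radial}, Lemma \ref{lem:uniform} and the mass distribution principle.
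\end{proof}

\end{document}
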